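\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\corank}{corank}
\def\Oc{\mathcal O}
\def\Ee{\mathcal E}
\def\Ff{\mathcal F}
\def\Pp{\mathbb P}
\def\BB{\mathbf B}

\begin{document}

\title[Splitting types and dual spans: Brill--Noether loci]{Splitting types and dual spans: a short construction of components of rank-two Brill--Noether loci on a general $\nu$-gonal curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

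\subjclass[2020]{14H60, 14H51, 14D20}
\keywords{Stable vector bundles; Brill--Noether loci; Gonality; Splitting types}

\begin{abstract}
We give a short proof of the theorem of Choi, Flamini and Kim on stable rank-two bundles of speciality $3$ on a general $\nu$-gonal curve. Pushing a bundle forward to $\Pp^1$ gives a lower bound for the local dimension of the Brill--Noether locus, and this bound classifies the components of first type by a single inequality. All the components in the theorem come from two constructions: modifications of a split bundle, and dual spans of nets. The numerical ranges we obtain are wider than the original ones. We also correct three details of the original statement.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $U^s_C(d)$ be the moduli space of stable rank-two bundles of degree $d$ on $C$, where $2g-2\le d\le 4g-4$. The bundles $\Ff$ whose \emph{speciality} $h^1(\Ff)$ is at least $i$ are those with at least $k_i:=d-2g+2+i$ sections. They form the \emph{Brill--Noether locus} $B^{k_i}_d\cap U^s_C(d)$, a determinantal scheme whose components have dimension at least
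$$\rho^{k_i}_d:=4g-3-ik_i.$$
A component is \emph{regular} if it is generically smooth of this dimension, and \emph{superabundant} if it is not regular.

The case $i=1$ was settled by Sundaram \cite{Sun} and Laumon \cite{Lau}. For $i=2$, Teixidor i Bigas \cite{Te} proved irreducibility on a general curve, and traced the extra components on special curves to large families of pencils. Choi, Flamini and Kim listed the components for $i=2$ on a general $\nu$-gonal curve \cite{CFK1,CFK2}. In \cite{CFK} they treated $i=3$, where $\rho^{k_3}_d=10g-18-3d$. Their proof goes through the components of $W^1_t(C)$ and $W^2_t(C)$ case by case, and studies degeneracy loci in extension spaces, unisecants on $\Pp(\Ff)$, and specializations between families of extensions.

Here we reprove the main theorem of \cite{CFK} by looking at the three sections of $\Ee=\omega_C\otimes\Ff^\vee$. Let $f:C\to\Pp^1$ be the gonal map. The part of $f_*\Ee$ generated by sections is one of
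$$\Oc^{\oplus3},\qquad \Oc\oplus\Oc(1),\qquad \Oc(2).$$
These three possibilities account for the three kinds of components in the theorem. Each gives a lower bound for the dimension of the locus at $\Ee$ (Proposition \ref{prop:bound}), and this bound replaces all the case exclusions and specializations of \cite{CFK}. The only deep input is H.~Larson's theorem on line bundles \cite{Lar}, which \cite{CFK} also uses. No result of \cite{CFK} is assumed.

Several ingredients are borrowed. Proposition \ref{prop:bound} is a rank-two version of determinantal bounds known for line bundles \cite{Lar,FFR}. Counting extensions by a special subbundle is the method of \cite{Te}. The stability test is that of Lange and Narasimhan \cite{LN}. Elementary modifications are used as in \cite{Lau,Mer}, and dual spans as in \cite{But,BBN}. From \cite{CFK} we take the families themselves, the use of the evaluation sequence to compute Petri kernels, and the idea of testing stability in (E-i) on an auxiliary extension built from a pencil.

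To state the theorem, put $A=f^*\Oc_{\Pp^1}(1)$. Following \cite{Baj,CFK}, a bundle $\Ff$ is of \emph{first type} if it has a quotient line bundle $\omega_C(-D)$, $D\ge0$, with $h^1(\omega_C(-D))=h^1(\Ff)$. It is of \emph{second type} if it has such a quotient with $h^1(\omega_C(-D))=1$. The same words are applied to a component through its general point. For a line bundle $N$ set
$$\mathcal W_2:=\{u\in\Ext^1(\omega_C,N)\mid \corank(\partial_u:H^0(\omega_C)\to H^1(N))\ge2\}.$$
Its expected codimension is $2(g+2-h^1(N))$. Finally, $W^{\vec w_{2,0}}\subseteq W^2_t(C)$ is the locus of line bundles whose pushforward is the sum of $\Oc^{\oplus3}$ and a balanced bundle without sections.

\begin{theorem*}
Let $C$ be a general $\nu$-gonal curve of genus $g\ge4$, with $3\le\nu<\lfloor\frac{g+3}2\rfloor$, and let $2g-2\le d\le4g-4$. The general point of every component of $B^{k_3}_d\cap U^s_C(d)$ has speciality exactly $3$, and the following hold.

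\medskip\noindent
{\rm(A)} If $d\ge4g-6$, the locus is empty.

\medskip\noindent
{\rm(B)} If $\nu\le\frac{g+1}4$ and $d\ge4g-4-2\nu$, the locus is empty.

\medskip\noindent
{\rm(C-i)} If $d\le2g-7+2\nu$ or $d\ge4g-4-4\nu$, no component is of first type.

\smallskip\noindent
{\rm(C-ii)} If $2g-6+2\nu\le d\le4g-5-4\nu$, exactly one component is of first type. It is uniruled and generically smooth, of dimension $6g-6-4\nu-d$. It is regular for $d=2g-6+2\nu$ and superabundant otherwise. Its general point is an extension
$$0\to N\to\Ff\to\omega_C\otimes A^{-2}\to0,\qquad N\in\Pic^{d-2g+2+2\nu}(C)\ \text{general}.$$

\medskip\noindent
{\rm(D)} If $2g-7+2\nu\le d\le4g-5-2\nu$, there is a uniruled, generically smooth component of dimension $8g-11-2\nu-2d$. It is regular for $d=2g-7+2\nu$ and superabundant otherwise. Its general point is an extension
$$0\to\omega_C(-D_s)\to\Ff\to\omega_C\otimes A^{-1}\to0,\qquad D_s\in C^{(s)}\ \text{general},\quad s=4g-4-\nu-d,$$
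and it also has a presentation of second type $0\to\omega_C\otimes A^{-1}(-D_s)\to\Ff\to\omega_C\to0$. If $d\le3g-4-\nu$, then $\omega_C(-D_s)$ is general in $\Pic^{d-2g+2+\nu}(C)$, special and non-effective.

\medskip\noindent
{\rm(E)} In each of the two ranges below there is a regular component of second type whose general point fits in exact sequences
$$0\to N\to\Ff\to\omega_C\to0,\qquad 0\to N(p)\to\Ff\to\omega_C(-p)\to0\quad(p\in C\ \text{general}).$$
The class $u$ of the first sequence is a general point of an irreducible component $\mathcal W_2^*$ of $\mathcal W_2$, and $\corank\partial_u=2$.

\smallskip\noindent
{\rm(E-i)} The range $d\le3g-7$. Here $N$ is general in $\Pic^{d-2g+2}(C)$, special and non-effective. The component is uniruled, and $\mathcal W_2^*$ has the expected codimension $2d+10-4g$.

\smallskip\noindent
{\rm(E-ii)} The range $3g-6\le d\le\frac{10}3g-6$, where $d=3g-6$ if $\nu=3$. Here $N=\omega_C\otimes G_t^{-1}$, with $t=4g-4-d$ and $G_t$ general in $\overline{W^{\vec w_{2,0}}}$. The series $|G_t|$ is a base-point-free, birationally very ample $g^2_t$. One has $\dim\Pp(\mathcal W_2^*)=2$, and the dimension of $\mathcal W_2^*$ exceeds the expected one by $g+2-t$.
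\end{theorem*}

\begin{proof}
The opening assertion is Lemma \ref{lem:three}. Parts (A) and (B) are Proposition \ref{prop:empty}. Parts (C) and (D) follow from Propositions \ref{prop:CD} and \ref{prop:first}, and part (E) is proved in Section \ref{ss:regular}.
\end{proof}

\noindent\textbf{Remark.}
Part (D) contains both (D-i) and (D-ii) of \cite{CFK}, without their upper bounds on $\nu$. Part (E-ii) does not need their hypothesis $\nu\ge\frac{g+3}4$. Every assertion of the Main Theorem of \cite{CFK} is contained in the statement above, except for three details which are not correct as printed.
\begin{enumerate}
\item The codimension in (E-i) is misprinted there as $2d-10-4g$.
\item In (E-ii) the component of $\mathcal W_2$ is said to be superabundant of dimension $2$. The number $2$ is the dimension of its projectivization, and superabundance fails for $t=g+2$.
\item The hypotheses of (E-ii) there allow $\nu=3$ when $g=9$. For $(g,\nu)=(9,3)$ and $d=22,23,24$ the locus $W^{\vec w_{2,0}}$ does not exist, and for $d=24$ there is no regular component at all.
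\end{enumerate}
Section \ref{ss:corr} proves that (2) and (3) cannot be avoided.

\section{Preliminaries}

From now on $C$, $g$, $\nu$, $d$ are as in the Main Theorem; in particular $2\nu\le g+1$. Tensor products with line bundles are often written by juxtaposition.

\subsection{The Serre dual locus}
Put $e:=4g-4-d$, so that $0\le e\le2g-2$. The map $\Ff\mapsto\Ee=\omega_C\Ff^\vee$ identifies $B^{k_3}_d\cap U^s_C(d)$ with
$$\BB:=\{[\Ee]\in U^s_C(e)\mid h^0(\Ee)\ge3\}.$$
We have $\chi(\Ee)=e-2g+2\le0$ and $\rho:=\rho^{k_3}_d=3e-2g-6$. The bundle $\Ff$ is of first type exactly when all the sections of $\Ee$ lie in a line subbundle.

If $h^0(\Ee)=3$, the tangent space to $\BB$ at $[\Ee]$ is the annihilator of the image of the Petri map $H^0(\Ee)\otimes H^0(\omega_C\Ee^\vee)\to H^0(\omega_C\Ee\otimes\Ee^\vee)$; see \cite{GT}. The kernel of the Petri map is $H^0(\mathcal K\otimes\omega_C\Ee^\vee)$, where $\mathcal K$ is the kernel of the evaluation $H^0(\Ee)\otimes\Oc_C\to\Ee$. Therefore
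\begin{equation}\label{eq:tan}
\dim T_{[\Ee]}\BB=\rho+h^0(\mathcal K\otimes\omega_C\Ee^\vee).
\end{equation}

\subsection{Line bundles on general $\nu$-gonal curves}
Let $X$ be a bundle of rank $r$ on $C$ with $h^0(X)>0$. Write $f_*X=P\oplus R$, where $P$ collects the summands of degree $\ge0$. Thus $P$ is the subsheaf generated by global sections. We say that $X$ has \emph{shape} $(a,\ell):=(\rk P,\deg P)$, so that $h^0(X)=a+\ell$. Since $P^\vee\otimes R$ has no sections and $\chi(R)=\chi(X)-a-\ell$, Riemann--Roch gives
\begin{equation}\label{eq:c}
h^1(P^\vee\otimes R)=a\,(a-\chi(X))+r\ell\nu .
\end{equation}

\begin{theorem}[{Larson \cite[Theorem 1.2]{Lar}}]\label{thm:Lar}
Let $V$ be a bundle of rank $\nu$ on $\Pp^1$ and put $\kappa=h^1(\mathcal End\,V)$. The locus of line bundles $M$ on $C$ with $f_*M\cong V$ is empty if $\kappa>g$. Otherwise it is non-empty and smooth of pure dimension $g-\kappa$, and at each of its points the natural map $H^1(\Oc_C)\to H^1(\mathcal End\,f_*M)$ is surjective.
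\end{theorem}

The surjectivity is the form in which smoothness is proved in \cite{Lar}. The consequences we need are all known (compare \cite{AC,Bal,CJ,Cop}), and we derive them directly.

\begin{lemma}\label{lem:line}
\begin{enumerate}
\item[(i)] The line bundles of degree $q$ and shape $(a,\ell)$ form a locus of dimension at most
$$\delta:=g-a(a+g-1-q)-\ell\nu,$$
which is empty if $\delta<0$.
\item[(ii)] A line bundle of shape $(1,\ell)$ contains a subsheaf $A^\ell$ in which all its sections lie.
\item[(iii)] If a line bundle of degree $q\le\frac{g+2}2$ has $a\ge2$, then $q=\frac{g+2}2$, its shape is $(2,0)$, and $\delta=0$.
\item[(iv)] If $0\le k\nu\le g+1$, then $A^k$ has shape $(1,k)$. In particular $h^0(A^k)=k+1$.
\item[(v)] Let $a\in\{2,3\}$ and $j:=a+g-1-q$. Assume $0\le aj\le g$, and $j=0$ if $a=\nu$. The line bundles of degree $q$ and shape $(a,0)$ with $R$ balanced form a non-empty locus $\Sigma_{a,q}$ of pure dimension $g-aj$. Its members have injective Petri map, and the general member of each component is base-point-free.
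\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem \ref{thm:Lar} and \eqref{eq:c}, since $\kappa\ge h^1(P^\vee\otimes R)$. In (ii), take the map adjoint to $\Oc(\ell)\subset f_*M$. In (iii) we have $a+g-1-q\ge g/2$, so $\delta\ge0$ forces all the stated equalities. In (iv) we have $\ell\ge k$. If $a\ge2$, then $\delta\le g-2(g+1-k\nu)-k\nu<0$. So $a=1$, and $\ell\le k$ by (ii).

In (v), the hypotheses ensure that there is a balanced $R$ of rank $\nu-a$ with $h^0(R)=0$ and $h^1(R)=j$. Then $\kappa=aj$, which gives existence and dimension. For $M\in\Sigma_{a,q}$, the surjection in Theorem \ref{thm:Lar} is the cup product
$$H^1(\Oc_C)\to\Ext^1(\Oc^{\oplus a},R)=\Hom(H^0(M),H^1(M)),$$
which is dual to the Petri map. If $M$ has a base point $x$, then $M(-x)$ has shape $(a,0)$ and degree $q-1$. By (i), such $M$ move in dimension at most $g-a(j+1)+1<g-aj$.
\end{proof}

Note that $\Sigma_{3,t}=W^{\vec w_{2,0}}$.

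\subsection{Extensions and elementary modifications}
Let $M,Q$ be line bundles with $n:=\deg Q-\deg M>0$. Then $\dim\Ext^1(Q,M)=n+g-1$. For an effective divisor $D$ put
$$\langle D\rangle:=\ker\big(\Ext^1(Q,M)\to\Ext^1(Q(-D),M)\big).$$
These are the extensions to which the inclusion $Q(-D)\subset Q$ lifts, and
$$\dim\langle D\rangle=\deg D-h^0(MQ^{-1}(D)).$$

\begin{lemma}[cf.\ \cite{LN}]\label{lem:LN}
In any linear subspace $\Lambda\subseteq\Ext^1(Q,M)$ of dimension at least $n$, the general class defines a stable bundle.
\end{lemma}

\begin{proof}
A line subbundle violating stability has degree greater than $\deg M$. It is therefore a lift of some $Q(-Z)$ with $\deg Z\le n/2$. So the non-stable classes lie in the union $\Sec$ of the spaces $\langle Z\rangle$ with $\deg Z=\lfloor n/2\rfloor$. If $n=1$, then $\Sec=\{0\}$. If $n\ge2$, then $\Sec$ is irreducible of dimension at most $n$. It contains the lines $\langle x\rangle$, $x\in C$, so it spans $\Ext^1(Q,M)$. If it contained $\Lambda$ it would equal $\Lambda$, which is impossible because $\dim\Ext^1(Q,M)>n$.
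\end{proof}

A \emph{modification} of a rank-two bundle $X$ is a bundle $X^+\supset X$ with $X^+/X$ of length one. Its dual is the kernel of a surjection $X^\vee\to\mathbb C_x$, so the modifications form an irreducible family. A given line subbundle of $X$ remains a subbundle of the general $X^+$. Let $H$ be a line bundle. A general surjection $X^\vee\to\mathbb C_x$ does not kill a given non-zero section of $\omega_CH^{-1}X^\vee$. By Serre duality, the general $X^+$ therefore satisfies
\begin{equation}\label{eq:mod}
h^1(HX^+)=\max\{0,\;h^1(HX)-1\}.
\end{equation}

\section{Auxiliary results}

\subsection{The general point and the dimension of a component}

\begin{lemma}[cf.\ \cite{Lau}]\label{lem:three}
The general point of any component of $\BB$ has $h^0=3$.
\end{lemma}

\begin{proof}
Suppose $[\Ee]\in\BB$ has $h^0(\Ee)\ge4$. Choose $X\subset\Ee$ of colength one with $h^0(X)=h^0(\Ee)-1$. Since $h^1(X)>0$, the general $X^+$ has $h^0(X^+)=h^0(X)\ge3$ by \eqref{eq:mod}. It is stable, because $\Ee$ is one of the $X^+$. So $[\Ee]$ is a limit of points of $\BB$ with fewer sections, and cannot be general in a component.
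\end{proof}

For $\ell\in\{0,1,2\}$ and $a=3-\ell$ define
\begin{equation}\label{eq:beta}
\beta_\ell:=4g-3-a(a+2g-2-e)-2\ell\nu=\rho+\ell\,(2g+4-\ell-2\nu-e).
\end{equation}
Explicitly, $\beta_0=\rho$ and
$$\beta_1=2e-2\nu-3=8g-11-2\nu-2d,\qquad \beta_2=e+2g-2-4\nu=6g-6-4\nu-d.$$

\begin{proposition}\label{prop:bound}
If $[\Ee]\in\BB$ has shape $(3-\ell,\ell)$, then $\dim_{[\Ee]}\BB\ge\beta_\ell$.
\end{proposition}

\begin{proof}
Write $f_*\Ee=P\oplus R$ and let $\varphi:f^*P\to\Ee$ be adjoint to the inclusion of $P$. The bundle $P$ is $\Oc^{\oplus3}$, $\Oc\oplus\Oc(1)$ or $\Oc(2)$, so $h^1(P^\vee\otimes P)=0$. By the projection formula and \eqref{eq:c},
$$c:=h^1(f^*P^\vee\otimes\Ee)=h^1(P^\vee\otimes R)=4g-3-\beta_\ell.$$
Put $b:=\dim\Hom(f^*P,\Ee)$. Take an \'etale neighbourhood $S$ of $[\Ee]$ in $U^s_C(e)$ carrying a universal family $\{\Ee_y\}_{y\in S}$. After shrinking $S$, the cohomology of $f^*P^\vee\otimes\Ee_y$ is computed by a matrix of functions $\mathbb C^b\to\mathbb C^c$. Hence the pairs $(y,\psi:f^*P\to\Ee_y)$ form a subscheme $Y\subseteq S\times\mathbb C^b$ cut out by $c$ equations. It has dimension at least $4g-3+b-c$ at every point.

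The map $\varphi$ is injective on the three-dimensional space $H^0(P)\subseteq H^0(f^*P)$, and this is an open condition on $Y$. So a neighbourhood of $([\Ee],\varphi)$ in $Y$ maps into $\BB$. The fibres of this map have dimension at most $b$, whence $\dim_{[\Ee]}\BB\ge4g-3-c$.
\end{proof}

\subsection{Modifications of a split bundle}

\begin{lemma}\label{lem:split}
Let $M,M',H$ be line bundles with $\deg M'<\deg M<e/2$, and put $s=e-\deg M-\deg M'$. Let $D\in C^{(s)}$ be general, and let
$$0\to M\to\Ee\to M'(D)\to0$$
be given by a general class in $\langle D\rangle$. Then $\Ee$ is stable, it contains $M\oplus M'$, and
$$h^0(H\Ee)=\max\{h^0(HM)+h^0(HM'),\;\chi(H\Ee)\}.$$
\end{lemma}

\begin{proof}
The spaces $\langle D\rangle$ form a vector bundle over $C^{(s)}$, of rank
$$s-h^0(MM'^{-1})\ \ge\ s-\deg(MM'^{-1})\ =\ \deg M'(D)-\deg M.$$
So $\Ee$ is stable by Lemma \ref{lem:LN}. A lift of $M'$ gives the inclusion $M\oplus M'\subset\Ee$, and with it the inequality $\ge$ in the formula. By semicontinuity it remains to find one member of the family for which equality holds. Apply $s$ successive general modifications to $M\oplus M'$. The summand $M$ remains a subbundle, so the result belongs to the family, and \eqref{eq:mod} gives equality.
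\end{proof}

\subsection{Dual spans of nets}
Let $L\in\Pic^e(C)$ and let $W\subseteq H^0(L)$ be a base-point-free subspace of dimension $3$. Its \emph{dual span} $\Ee_W$ is defined by
$$0\to L^{-1}\to W^\vee\otimes\Oc_C\to\Ee_W\to0.$$
It has determinant $L$ and at least three sections. Dualizing, we get for every line bundle $Q$
\begin{equation}\label{eq:hom}
\Hom(\Ee_W,Q)=\ker\big(W\otimes H^0(Q)\to H^0(LQ)\big).
\end{equation}

Conversely, let $[\Ee]\in\BB$, let $V\subseteq H^0(\Ee)$ have dimension $3$, and let $W$ be the image of $\bigwedge^2V\to H^0(\det\Ee)$. The space $V$ generates $\Ee$ if and only if $W$ is base-point-free. In that case $\dim W=3$, because $H^0(\Ee^\vee)=0$, and $\Ee\cong\Ee_W$. In particular, a generated stable bundle with $h^0=3$ is the dual span of a unique pair $(L,W)$.

Every element of $\bigwedge^2V$ is decomposable. This gives the following observation of Paranjape and Ramanan \cite{PR}:
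\begin{equation}\label{eq:PR}
\text{if no line subbundle of $\Ee$ has two independent sections, then $\dim W=3$.}
\end{equation}

\begin{lemma}\label{lem:bir}
If $\Ee_W$ is stable, then $W$ is birationally very ample, and for general $p\in C$ there is an exact sequence $0\to\Oc_C(p)\to\Ee_W\to L(-p)\to0$.
\end{lemma}

\begin{proof}
Let $\phi:C\to\Pp^2$ be the map given by $W$, so that $\Ee_W=\phi^*T_{\Pp^2}(-1)$. Suppose that $C$ maps with degree at least $2$ to the normalization $\Gamma$ of $\phi(C)$. By Riemann--Hurwitz, covers of degree at least $2$ of irrational curves depend on at most $2g-2$ moduli. The $\nu$-gonal locus has dimension $2g+2\nu-5$ \cite{AC}. So $\Gamma\cong\Pp^1$, and $\Ee_W$ splits, being pulled back from $\Gamma$. This contradicts stability.

Thus $\phi$ is birational onto its image. For general $p$, the section of $T_{\Pp^2}(-1)$ vanishing at $\phi(p)$ pulls back to a section of $\Ee_W$ whose zero scheme is $p$.
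\end{proof}

\section{Proof of Main Theorem}

\subsection{No components for large $d$}

\begin{proposition}\label{prop:empty}
The locus $\BB$ is empty if $e\le2$, or if $e\le2\nu\le\frac{g+1}2$.
\end{proposition}

\begin{proof}
Let $[\Ee]\in\BB$ with $e\le2\nu$, and put $L=\det\Ee$. Line subbundles of $\Ee$ have degree less than $\nu$, so \eqref{eq:PR} gives a three-dimensional $W\subseteq H^0(L)$. Hence $e>2$.

Suppose that $2\nu\le\frac{g+1}2$. By Lemma \ref{lem:line}(iii), $L$ has shape $(1,\ell)$ with $\ell\ge2$. Parts (ii) and (iv) of that lemma give $L=A^2$ and $W=H^0(A^2)$, so $\Ee\cong\Ee_W$. The map $H^0(A^2)\otimes H^0(A)\to H^0(A^3)$ is not injective, so $\Hom(\Ee,A)\ne0$ by \eqref{eq:hom}. Since $\deg A=e/2$, this contradicts stability.
\end{proof}

\subsection{Components from modifications of split bundles}

\begin{proposition}\label{prop:CD}
Let $\ell\in\{1,2\}$ and $2\ell\nu<e\le2g+4-\ell-2\nu$. Then $\BB$ has a uniruled, generically smooth component $\mathcal B_\ell$ of dimension $\beta_\ell$, whose general point is the following.
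\begin{itemize}
\item For $\ell=1$: a general extension in $\langle D\rangle\subseteq\Ext^1(\Oc_C(D),A)$, with $D\in C^{(e-\nu)}$ general.
\item For $\ell=2$: a general extension in $\Ext^1(Q,A^2)$, with $Q\in\Pic^{e-2\nu}(C)$ general.
\end{itemize}
\end{proposition}

\begin{proof}
The hypothesis implies $(\ell+1)\nu\le g+1$, so $h^0(A^k)=k+1$ for $0\le k\le\ell+1$. Apply Lemma \ref{lem:split} with $M=A^\ell$. If $\ell=1$, take $M'=\Oc_C$. If $\ell=2$, take any $M'$ of degree $-2g$; then $Q=M'(D)$ is general and $\langle D\rangle$ is the whole of $\Ext^1(Q,A^2)$. In both cases we obtain the bundle $\Ee$ of the statement. It is stable, and
$$h^0(\Ee)=3,\qquad h^0(A\Ee)=\max\{6-\ell,\;e+2\nu-2g+2\}=6-\ell.$$

The sections of $\Ee$ generate the subsheaf $A\oplus\Oc_C$ if $\ell=1$, and $A^2$ if $\ell=2$. So the kernel of the evaluation map is $(A^{-1})^{\oplus\ell}$. By \eqref{eq:tan}, Serre duality and \eqref{eq:beta},
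$$\dim T_{[\Ee]}\BB=\rho+\ell\,h^1(A\Ee)=\rho+\ell\,(2g+4-\ell-2\nu-e)=\beta_\ell.$$

The generated subsheaf determines $A^\ell\subset\Ee$ and, if $\ell=1$, the divisor $D$. So $\Ee$ determines the extension up to a scalar. Hence the family in $\BB$ is birational to a $\Pp^{e-\nu-3}$-bundle over $C^{(e-\nu)}$ if $\ell=1$, and to a $\Pp^{e-4\nu+g-2}$-bundle over $\Pic^{e-2\nu}(C)$ if $\ell=2$. In both cases it is uniruled of dimension $\beta_\ell$. This is the dimension of the tangent space, so its closure is a generically smooth component.
\end{proof}

The two ranges of $e$ are those of (D) and (C-ii). By \eqref{eq:beta}, $\mathcal B_\ell$ is regular exactly when $e=2g+4-\ell-2\nu$. Applying $\omega_C\otimes(-)^\vee$ to the two extensions gives the presentations of $\Ff$ with quotients $\omega_CA^{-1}$ and $\omega_CA^{-2}$.

Two assertions of (D) remain. If $d\le3g-4-\nu$, then $s=e-\nu\ge g$. So $\omega_C(-D)$ is a general line bundle of degree at most $g-2$, hence special and non-effective. Next, $A\oplus\Oc_C\to\Ee$ is an isomorphism away from $D$ and has rank one at the points of $D$. So a general section of $A\oplus\Oc_C$ vanishes nowhere as a section of $\Ee$. This gives $0\to\Oc_C\to\Ee\to A(D)\to0$, which is dual to the presentation of second type.

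\subsection{Components of first type}

\begin{proposition}\label{prop:first}
If $\mathcal B$ is a component of first type, then $4\nu<e\le2g+2-2\nu$ and $\mathcal B=\mathcal B_2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:three}, a general $[\Ee]\in\mathcal B$ has a line subbundle $M$ with $H^0(M)=H^0(\Ee)\cong\mathbb C^3$. We may assume that the degree $m$ and the shape $(a,\ell)$ of $M$ are constant on a dense subset of $\mathcal B$. The bundle $\Ee$ has the same shape as $M$, and $n:=e-2m$ is positive by stability. By Lemma \ref{lem:line}(i), $M$ moves in dimension at most $\delta=g-a(a+g-1-m)-\ell\nu$, and $\delta\ge0$.

We bound $\dim\mathcal B$ from below by Proposition \ref{prop:bound}, and from above by counting $M$, the quotient $\Ee/M$ and the extension class:
\begin{equation}\label{eq:key}
2\delta+2g-3+a(n+a)=\beta_\ell\ \le\ \dim\mathcal B\ \le\ \delta+g+(n+g-2).
\end{equation}
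Comparing the two ends gives
$$\delta+(a-1)n+(a^2-1)\le0.$$
All three terms are non-negative, so $a=1$ and $\delta=0$. Then $\ell=2$ and $\delta=m-2\nu$, so $M=A^2$ by Lemma \ref{lem:line}(ii). In particular $e>4\nu$. Now \eqref{eq:key} gives $\beta_2=\dim\mathcal B\ge\rho$, that is, $e\le2g+2-2\nu$. Finally, the stable extensions with subbundle $A^2$ form an irreducible family with closure $\mathcal B_2$. Hence $\mathcal B=\mathcal B_2$.
\end{proof}

This completes the proof of (C) and (D).

\subsection{Regular components from dual spans}\label{ss:regular}
We use an irreducible family $\mathcal G$ of pairs $(L,W)$, with $L\in\Pic^e(C)$ and $W\subseteq H^0(L)$ of dimension $3$.
\begin{itemize}
\item In case (E-i) we have $g+3\le e\le2g-2$. Let $\mathcal G$ consist of all pairs with $L$ non-special. It is a Grassmann bundle over an open subset of $\Pic^e(C)$, with fibres of dimension $3(e-g-2)>0$.
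\item In case (E-ii) we have $\frac23g+2\le e=t\le g+2$, with $e=g+2$ if $\nu=3$. So Lemma \ref{lem:line}(v) applies. Let $L$ range over an irreducible component of $\Sigma_{3,e}$, and put $W=H^0(L)$.
\end{itemize}
In both cases $\dim\mathcal G=\rho$, and the multiplication $W\otimes H^0(\omega_CL^{-1})\to H^0(\omega_C)$ is injective.

\begin{lemma}\label{lem:stable}
For general $(L,W)\in\mathcal G$, the net $W$ is base-point-free, $\Ee_W$ is stable, and $h^0(\Ee_W)=3$.
\end{lemma}

\begin{proof}
\emph{Case} (E-i). The three conditions are open, so one example suffices. Put $q=\lfloor e/2\rfloor+1$, so that $\frac{g+2}2\le q\le g$. By Lemma \ref{lem:line}(v) there is a base-point-free $Q\in\Pic^q(C)$ with $h^0(Q)=2$. Let $D\in C^{(e-q)}$ be general and put $L=Q(D)$. Then $h^0(\Oc_C(D))=1$. Also $h^1(Q)=g+1-q<\deg D$, so $h^1(L(-x))=0$ for each $x\in D$. Thus $L$ is non-special and has no base point on $D$.

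Take a general $w\in H^0(L)=\Hom(Q^{-1},\Oc_C(D))$. Pushing out $0\to Q^{-1}\to\Oc_C^{\oplus2}\to Q\to0$ along $w$ gives
$$0\to\Oc_C(D)\to\Ee\to Q\to0,\qquad\Ee=\big(\Oc_C^{\oplus2}\oplus\Oc_C(D)\big)/Q^{-1}.$$
Both sections of $Q$ lift, so $h^0(\Ee)=3$. The bundle $\Ee$ is generated away from $D$. It is generated at each $x\in D$ as well, because $w(x)\ne0$ makes $\Oc_C^{\oplus2}\to\Ee$ an isomorphism at $x$.

The extension class depends linearly on $w$, and the kernel of this linear map is the image of $\Hom(\Oc_C^{\oplus2},\Oc_C(D))=\mathbb C^2$. So the classes fill a linear space of dimension at least
$$h^0(L)-2\ \ge\ 2\ \ge\ \deg Q-\deg D.$$
By Lemma \ref{lem:LN}, $\Ee$ is stable. It is therefore the dual span of a pair in $\mathcal G$, which is the required example.

\smallskip
\emph{Case} (E-ii). The net is base-point-free by Lemma \ref{lem:line}(v). Suppose that $\Ee_W$ has a quotient line bundle $Q$ of degree $q\le e/2\le\frac{g+2}2$. Then $Q$ is globally generated.

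If $Q$ has shape $(1,k)$, then $Q=A^k$ and $H^0(Q)=H^0(\Oc_{\Pp^1}(k))$. The multiplication $W\otimes H^0(Q)\to H^0(LQ)$ is then the map on sections induced by the inclusion $\Oc(k)^{\oplus3}\subseteq(f_*L)(k)$. It is injective, which contradicts \eqref{eq:hom}.

Otherwise Lemma \ref{lem:line}(iii) shows that $e=2q=g+2$, that $h^0(Q)=2$, and that $Q$ lies in a finite set. Since $h^0(\Ee_W)\ge3$, the kernel $LQ^{-1}$ is effective. This confines $L$ to a locus of dimension at most $q<g=\dim\mathcal G$, against the generality of $L$.

So $\Ee_W$ is stable. The sequence of Lemma \ref{lem:bir} now gives $h^0(\Ee_W)\le1+h^0(L(-p))=3$.
\end{proof}

\begin{proof}[Proof of {\rm(E)}]
By Lemma \ref{lem:stable}, $(L,W)\mapsto[\Ee_W]$ is a generically injective rational map from $\mathcal G$ to $\BB$. The kernel of the evaluation map of $\Ee_W$ is $L^{-1}$. By \eqref{eq:tan} and \eqref{eq:hom},
$$\dim T_{[\Ee_W]}\BB=\rho+\dim\Hom(\Ee_W,\omega_CL^{-1})=\rho=\dim\mathcal G.$$
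So the closure of the image is a regular component birational to $\mathcal G$. It is uniruled in case (E-i).

Put $N=\omega_CL^{-1}$; in case (E-i) it is general, special and non-effective. Being generated, $\Ee_W$ has a nowhere vanishing section, which gives $0\to\Oc_C\to\Ee_W\to L\to0$. This sequence and that of Lemma \ref{lem:bir} are dual to the two sequences in (E). Lemma \ref{lem:bir} also gives the birational very ampleness of $|G_t|=|L|$ in (E-ii).

It remains to describe $\mathcal W_2$ for a fixed general $L$. Identify $\Ext^1(\omega_C,N)$ with $\Ext^1(L,\Oc_C)$, and let $\Ee_u$ be the bundle given by a class $u$. Then $\corank\partial_u=h^0(\Ee_u)-1$, so $\mathcal W_2=\{u\mid h^0(\Ee_u)\ge3\}$. The classes for which $\Ee_u$ is stable and generated with $h^0=3$ form an open subset $\mathcal W_2^\circ$ of $\mathcal W_2$.

Stable bundles are simple, so $\Pp(\mathcal W_2^\circ)$ is parametrized bijectively by pairs $(W,[\sigma])$. Here $W$ lies in a dense open subset of the Grassmannian of nets in $H^0(L)$, and $\sigma\in H^0(\Ee_W)=W^\vee$ vanishes nowhere. Hence $\mathcal W_2^*:=\overline{\mathcal W_2^\circ}$ is an irreducible component of $\mathcal W_2$, and
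$$\dim\mathcal W_2^*=3\,(h^0(L)-3)+3=\big[(e+g-1)-2(g+2-h^0(L))\big]+h^1(L).$$
The bracket is the expected dimension. In case (E-i) we have $h^1(L)=0$, and the codimension is $2(g+2-h^0(L))=2d+10-4g$. In case (E-ii) we have $\dim\mathcal W_2^*=3$ and $h^1(L)=g+2-t$.
\end{proof}

The Main Theorem is proved.

\subsection{The corrections to (E-ii)}\label{ss:corr}

\begin{remark}
In case (E-ii), no other component of $\mathcal W_2$ can play the role of $\mathcal W_2^*$. Indeed, let $\Ee_u$ be stable with $h^0=3$. A line subbundle with two independent sections would have degree less than $\frac{g+2}2$. It would contain $A$, by Lemma \ref{lem:line}(ii) and (iii), and would give a non-zero map $A\to L$. This is impossible, because $L$ has shape $(3,0)$. By \eqref{eq:PR}, $\bigwedge^2H^0(\Ee_u)$ maps onto the base-point-free space $H^0(L)$. So $\Ee_u$ is generated and $u\in\mathcal W_2^\circ$.
\end{remark}

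\begin{remark}
If $\nu=3$, a line bundle of shape $(3,0)$ has pushforward $\Oc^{\oplus3}$, and hence degree $g+2$. So $W^{\vec w_{2,0}}$ does not exist for $t<g+2$. In the range of \cite{CFK} this affects exactly $g=9$ and $d=22,23,24$.

Let $(g,\nu,d)=(9,3,24)$, so that $e=8$ and $\rho=0$. A regular component would be an isolated point $[\Ee]$ of $\BB$, with $h^0(\Ee)=3$. If $\Ee$ were not generated, its sections would lie in some $X\subset\Ee$ of colength one. The modifications of $X$ would then deform $\Ee$ inside $\BB$ with varying determinant. So $\Ee=\Ee_W$ for a net $W\subseteq H^0(L)$ with $\deg L=8$.

The shape of $L$ satisfies $a\le2$ and $a+\ell\ge3$, and Lemma \ref{lem:line}(i) gives $a^2+3\ell\le9$. So it is $(2,1)$ or $(1,2)$. In both cases $W=H^0(L)$, and $W$ contains $\tau\cdot H^0(A)$ for some non-zero $\tau\in H^0(LA^{-1})$. Hence $W\otimes H^0(A)\to H^0(LA)$ is not injective, and $\Hom(\Ee,A)\ne0$ by \eqref{eq:hom}. Since $\deg A=3<e/2$, this contradicts stability. Thus there is no regular component.
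\end{remark}

\end{document}
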